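\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title{Good reduction of minimal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
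\newcommand{\m}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
Let $X$ and $X'$ be birational smooth projective threefolds with nef canonical divisors over a discretely valued field. We prove that $X$ has good reduction if and only if $X'$ does. We also prove that the special fibre of a smooth projective model of $X$ does not depend on the model. Both results hold in every characteristic and require no extension of the base field. In particular, they apply to Calabi--Yau threefolds over number fields at all primes.
\end{abstract}

\maketitle

\tableofcontents

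\section{Introduction}

Let $R$ be a discrete valuation ring with fraction field $F$ and residue field $k$. A \emph{model} of a smooth projective variety $X$ over $F$ is a smooth projective $R$-scheme with generic fibre $X$. We say that $X$ has \emph{good reduction} if it has a model.

A smooth projective surface with nef canonical divisor is determined by its function field. This is no longer true for threefolds, because of flops. Two questions arise. Does good reduction depend on the choice of a smooth minimal model of the function field? Does the special fibre depend on the choice of a model over $R$? We show that the answer to both is no.

\begin{thm}[Theorem \ref{t-main}, Corollary \ref{c-global}]\label{intro-1}
Let $X$ and $X'$ be smooth projective threefolds over $F$ such that $K_X$ and $K_{X'}$ are nef. Assume that $X$ and $X'$ are birational over $F$. Then the following hold.
\begin{enumerate}
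\item $X$ has good reduction if and only if $X'$ has good reduction.
\item Let $S$ be a Dedekind scheme with function field $F$. Then $X$ extends to a smooth projective $S$-scheme if and only if $X'$ does.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{t-unique}]\label{intro-2}
Let $X$ be a smooth projective threefold over $F$ such that $K_X$ is nef. Let $\cX$ and $\cX'$ be models of $X$. Then the birational map $\cX\dashrightarrow\cX'$ induces an isomorphism $\cX_k\simeq\cX'_k$. In particular, there is a specialisation homomorphism $\Aut(X)\to\Aut(\cX_k)$.
\end{thm}

No assumption is made on $R$. Thus $k$ may be imperfect, or of characteristic $2$ or $3$. In Theorem \ref{intro-2}, the map $\cX\dashrightarrow\cX'$ itself need not be an isomorphism, and the statement is false for Calabi--Yau fourfolds (Example \ref{e-four}). We do not know whether Theorem \ref{intro-1} holds in higher dimensions.

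\subsection{Description of the proof}

Let $\cX$ be a model of $X$ and let $D$ be the proper transform on $\cX$ of an ample divisor on $X'$. We shall run a $D$-minimal model program on the four-dimensional scheme $\cX$. Each step is a flop
\[
\cX\xrightarrow{\ \psi\ }\cZ\xleftarrow{\ \psi^+\ }\cX^+ .
\]
The difficulty is that $\psi$ is small only on the generic fibre. It may contract divisors of the special fibre, so that the step is not a deformation of a threefold flop.

\medskip

\textbf{Theorem \ref{intro-1}}: Let $L$ be the nef divisor which is to define $\psi$. Since $L$ defines a small contraction on the generic fibre, it satisfies the hard Lefschetz theorem. This property is inherited by the special fibre, and it prevents a surface from being contracted to a point (Proposition \ref{p-lefschetz}). Hence the fibres of the contraction are at most curves. In this situation a Frobenius argument replaces the Kawamata--Viehweg vanishing theorem, and the contraction extends over $R$. Moreover, $\cZ$ has only double points (Proposition \ref{p-double}). The flop is therefore obtained, formally locally, by twisting $\psi$ by the involution of a double cover. The involution is $R$-linear, so $\cX^+$ is again smooth over $R$. Termination is checked on the special fibres (Proposition \ref{p-term}).

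\medskip

\textbf{Theorem \ref{intro-2}}: The same program connects $\cX$ to $\cX'$ by flops which are isomorphisms on the generic fibre. A contracted curve $C$ then does not lift to the generic fibre. By a dimension count, $C$ has to move inside the special fibre. It follows that movable divisors on the special fibre are non-negative on $C$, and this forces the special fibre to remain unchanged.

\begin{rem}
The closest earlier results are the following.
\begin{enumerate}
\item Matsusaka and Mumford \cite{MM64} proved that the special fibres of two models are birational if one of them is not ruled, and that the models are isomorphic if in addition they share a polarisation. For surfaces with numerically trivial canonical divisor, Liedtke and Matsumoto \cite[Section 4]{LM18} constructed flops of smooth models. Our program is a counterpart of theirs in relative dimension three.
\item The passage from the special fibre to the generic fibre has been studied by several authors. Threefold flops deform in characteristic zero \cite[Theorem 11.10]{KM92}. Tanaka constructed flops of smooth threefolds in positive characteristic \cite{Tan-flop}, and lifted them to the ring of Witt vectors along a lift of the flopping contraction \cite[Section 10]{TanII}. Hacon and Witaszek \cite{HW23} proved that liftability is a birational invariant of Calabi--Yau threefolds when $p>5$, assuming log resolutions in dimension four. Theorem \ref{intro-1} goes in the opposite direction. The semistable minimal model program of \cite{HW23} does not assert that its output is smooth over $R$.
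\item For complex Calabi--Yau threefolds, divisorial contractions which become small under deformation were studied by Wilson \cite{Wil92} and Lutz \cite{Lut}. When $k$ has characteristic zero, the results of Section \ref{s-crepant} are classical \cite{Rei83}, \cite{KM98}. We know no reference for Theorems \ref{intro-1} and \ref{intro-2} as stated, even in that case.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item Our terminology on birational geometry is that of \cite{KM98}.
\item A \emph{threefold} over a field is a geometrically integral projective scheme of dimension three. It is \emph{minimal} if it is smooth and its canonical divisor is nef. Curves and surfaces are integral.
\item $R$ is a discrete valuation ring with uniformiser $\pi$, fraction field $F$, and residue field $k$.
\item A \emph{minimal family} is a model $\cX$ of a minimal threefold over $F$. We write $K_{\cX}$ for its relative canonical divisor and $X_0$ for its geometric special fibre. A subscript $0$ denotes restriction to $X_0$. A divisor on $\cX$ is \emph{nef} (resp.\ \emph{ample}, resp.\ \emph{nef and big}) if its restriction to $X_0$ is so. The same then holds on the generic fibre.
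\item The \emph{geometric case} is the case when $R$ is complete and $k$ is algebraically closed. Every discrete valuation ring has a faithfully flat extension of this kind.
\item For a proper birational morphism $\psi$ onto a normal scheme, $\Ex(\psi)$ is the union of the positive-dimensional fibres. We say that $\psi$ is \emph{small} if $\Ex(\psi)$ contains no divisor.
\end{enumerate}

\subsection{Minimal families}

\begin{lem}\label{l-standard}
Let $V$ and $V'$ be integral schemes which are smooth and projective, with geometrically connected fibres, over a field or a complete discrete valuation ring. Let $\varphi:V\dashrightarrow V'$ be a birational map over the base. Then the following hold.
\begin{enumerate}
\item If $K_V$ and $K_{V'}$ are nef, then $\varphi$ is an isomorphism in codimension one, and every divisorial valuation has the same discrepancy over $V$ and over $V'$.
\item Assume that $\varphi$ is an isomorphism in codimension one and that an ample divisor $D'$ on $V'$ has nef proper transform $D$ on $V$. Then $\varphi$ is an isomorphism.
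\end{enumerate}
\end{lem}

\begin{proof}
Let $V\xleftarrow{f}W\xrightarrow{f'}V'$ be the normalised graph, and write $K_W=f^*K_V+E=f'^*K_{V'}+E'$. As $V$ and $V'$ are regular, $E$ and $E'$ are effective, and their components are exactly the exceptional divisors of $f$ and $f'$, respectively. In (1), the divisor $E-E'$ is $f$-nef and $f_*(E'-E)\geq0$. The negativity lemma (\cite[Lemma 3.39]{KM98}, \cite[Section 2]{BMP}) gives $E'\geq E$. By symmetry $E=E'$, which proves (1).

For (2), take an ample divisor $H$ on $V$. For $m\gg0$, both $mD+H$ and its proper transform on $V'$ are ample. They have the same section ring.
\end{proof}

\begin{lem}\label{l-nef}
If $\cX$ is a minimal family, then $K_{\cX}$ is nef.
\end{lem}

\begin{proof}
We may assume that we are in the geometric case. By semicontinuity, $K_{X_0}$ is pseudo-effective. Suppose that it is not nef. Then $X_0$ has a birational extremal contraction. By the classification of such contractions (\cite{Mor82}, \cite[Theorem 1.1]{Kol91}), $X_0$ contains one of the following subvarieties $T$:
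\begin{itemize}
\item $\P^1$, with normal bundle $\MO\oplus\MO(-1)$;
\item $\P^2$, with normal bundle $\MO(-1)$ or $\MO(-2)$;
\item a quadric surface, with normal bundle $\MO(-1)$.
\end{itemize}
In each case $-K_{X_0}|_T$ is ample and $H^1(T,N_{T/X_0})=0$. Hence $T$ lifts to a closed subscheme of $\cX$ which is flat over $R$. Its generic fibre contains a curve on which $K_{\cX}$ is negative, a contradiction.
\end{proof}

We shall use two results of Keel. They hold without restriction on the characteristic $p$.

\begin{thm}[{\cite[Theorem 0.5, Corollary 1.3, Proposition 0.6]{Kee99}}]\label{t-keel}
Let $Y$ be a smooth threefold over an algebraically closed field.
\begin{enumerate}
\item Assume that the characteristic is positive. Let $L$ be a divisor such that $L$ and $L-K_Y$ are nef and big. Then there is a morphism $\psi:Y\to Z$ to a proper algebraic space, with $\psi_*\MO_Y=\MO_Z$, which contracts exactly the subvarieties $T$ with $L^{\dim T}\cdot T=0$. If $L$ is the pullback of a line bundle on $Z$, then that line bundle is ample.
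\item Let $\Delta$ be a $\Q$-divisor with coefficients in $[0,1]$ such that $K_Y+\Delta$ is big. Then there are countably many curves $C_i$ and a constant $b$ such that $0<-(K_Y+\Delta)\cdot C_i\leq b$ and
\[
\NE(Y)=\NE(Y)_{K_Y+\Delta\geq0}+\sum_i\R_{\geq0}[C_i].
\]
\end{enumerate}
\end{thm}

\section{Crepant contractions with one-dimensional fibres}\label{s-crepant}

In this section we work over an algebraically closed field. The goal is to construct the contraction defined by a divisor $L$ as below and to show that its target has only double points. For small contractions in positive characteristic, see \cite{Tan-flop}. We have to allow exceptional divisors.

\begin{nota}\label{n-cont}
Let $Y$ be a minimal threefold. Let $L$ be a divisor on $Y$ such that $L-K_Y$ is nef and big. Assume that $L|_E\not\equiv0$ for every surface $E\subset Y$. Note that $L$ is nef and big, and that $L\cdot C=0$ implies $K_Y\cdot C=0$ for a curve $C$.
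\end{nota}

\subsection{Vanishing}

The next lemma is a variant of the Frobenius argument for morphisms with one-dimensional fibres in \cite{Kaw94}.

\begin{lem}\label{l-vanish}
Let $A$ be a three-dimensional complete normal local domain of characteristic $p>0$. Let $V\to\Spec A$ be a projective birational morphism from a regular scheme, whose closed fibre $C$ is one-dimensional. Then $H^1(V,\omega_V\otimes N)=0$ for every line bundle $N$ which is nef on $C$.
\end{lem}

\begin{proof}
We first prove the following for an arbitrary line bundle $N$.
\begin{enumerate}
\item[$(*)$] If a nonzero element $c\in A$ annihilates $H^1(V,\omega_V\otimes N^{q})$ for all large powers $q$ of $p$, then $H^1(V,\omega_V\otimes N)=0$.
\end{enumerate}
By duality \cite[Theorem on p.~188]{Lip78}, $H^1(V,\omega_V\otimes N^q)$ is Matlis dual to $H^2_C(V,N^{-q})$. The generic points $\xi$ of $C$ have codimension two. Computing with the Cousin resolution of $N^{-1}$, we get an injection
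\[
H^2_C(V,N^{-1})\hookrightarrow\bigoplus_\xi H^2_{\m_\xi}(N^{-1}_\xi).
\]
Suppose that $\eta\in H^2_C(V,N^{-1})$ has a nonzero component $\eta_\xi$. Its image $\eta^q\in H^2_C(V,N^{-q})$ under Frobenius is annihilated by $c$. Since Frobenius is flat on $\MO_{V,\xi}$, we have
\[
c\in\Ann(\eta^q_\xi)=\Ann(\eta_\xi)^{[q]}\subset\m_\xi^{q}
\]
for all large $q$. This contradicts $c\neq0$, and $(*)$ follows.

If $N$ is ample, then $(*)$ applies with $c=1$ by Serre vanishing. Now let $N$ be nef and fix an ample line bundle $H$. As the morphism is birational, $H\simeq\MO_V(-G)$ for an effective divisor $G$, and $\MO_G$ is annihilated by a nonzero element $c\in A$. By the ample case, $H^1(V,\omega_V\otimes N^q\otimes H)=0$. Hence $H^1(V,\omega_V\otimes N^q)$ embeds in $H^1(G,\omega_V\otimes N^q|_G)$, and we can apply $(*)$ again.
\end{proof}

\begin{prop}\label{p-cont}
In the situation of Notation \ref{n-cont}, there is a birational morphism $\psi:Y\to Z$ to a normal projective threefold such that the following hold.
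\begin{enumerate}
\item $L\sim\psi^*L_Z$ for an ample Cartier divisor $L_Z$.
\item Every fibre of $\psi$ has dimension at most one, and $R^i\psi_*\MO_Y=0$ for $i>0$.
\item $Z$ is Gorenstein and $K_Y=\psi^*K_Z$.
\item Every curve contracted by $\psi$ is isomorphic to $\P^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi:Y\to Z$ be given by Theorem \ref{t-keel}(1) in positive characteristic, and by the base point free theorem in characteristic zero. It is birational because $L$ is big. By assumption no surface is mapped to a point, and $K_Y$ is numerically trivial on the fibres. In characteristic zero, (2) follows from Kawamata--Viehweg vanishing. In positive characteristic, apply Lemma \ref{l-vanish} with $N=\omega_Y^{-1}$ over the complete local rings of $Z$.

By (2), $H^1(T,\MO_T)=0$ for every closed subscheme $T$ supported on a fibre. This gives (4). It also shows that a line bundle $N$ which is numerically trivial on the fibres is trivial on every such $T$ (cf.\ \cite[Theorem 1.7]{Art62}). For a closed point $z\in Z$, the sheaves $\m_z^n\MO_Y/\m_z^{n+1}\MO_Y$ are globally generated, so that their $H^1$ vanishes. Thus a trivialisation of $N$ on the fibre over $z$ extends to all the infinitesimal neighbourhoods. By the theorem on formal functions, $\psi_*N$ is invertible and $\psi^*\psi_*N\simeq N$.

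Applying this to $L$, we get (1). Applying it to $\omega_Y$, we see that $R\psi_*\omega_Y$ is a line bundle. By (2) and duality, $R\psi_*\omega_Y[3]$ is the dualising complex of $Z$. This proves (3).
\end{proof}

\subsection{Double points}

In characteristic zero, the next proposition is due to Reid \cite{Rei83}, who uses general hyperplane sections. We use the following two facts instead. Let $(A,\m)$ be a local ring of dimension $d$ and multiplicity $e$.
\begin{itemize}
\item If $A$ is pseudo-rational and $I$ is generated by a system of parameters, then the integral closure of $I^d$ is contained in $I$ \cite[Theorem 2.1]{LT81}.
\item If $A$ is Gorenstein of embedding dimension $e+d-2$, then $\gr_\m A$ is Gorenstein \cite[Theorem 3.4]{Sal80}.
\end{itemize}

\begin{prop}\label{p-double}
Let $\psi:Y\to Z$ be as in Proposition \ref{p-cont}. Then $Z$ has multiplicity at most two at every closed point $z$.
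\end{prop}

\begin{proof}
Set $(A,\m):=(\MO_{Z,z},\m_z)$. Let $\sigma$ be a rational $3$-form which generates $\omega_A$. Then $\sigma$ generates $\omega_Y$ along $\psi^{-1}(z)$. Since $Y$ is smooth, $\sigma$ is a section of $\omega_W$ for every normal scheme $W$ which is proper and birational over $\Spec A$. Hence $A$ is pseudo-rational \cite[Section 4]{LT81}. Moreover, $\psi^{-1}(z)$ has codimension at least two in $Y$, so that
\begin{equation}\label{e-ord}
\ord_E(\sigma)\geq1\quad\text{for every prime divisor $E$ over $Z$ with centre $z$.}
\end{equation}

Let $I=(x_1,x_2,x_3)$ be a minimal reduction of $\m$. The multiplicity $e$ of $A$ is the length of the Gorenstein ring $A/I$, and $\m^3\subset I$ by the first fact. If $\m^2\subset I$, then $\m/I$ lies in the socle of $A/I$, and hence $e\leq2$.

Suppose that $\m^2\not\subset I$. Then $A/I$ has Hilbert function $(1,e-2,1)$. As $x_1,x_2,x_3$ are linearly independent in $\m/\m^2$, the embedding dimension of $A$ is $e+1$. By the second fact, $G:=\gr_\m A$ is Gorenstein. The initial forms of $x_1,x_2,x_3$ form a regular sequence on $G$ with quotient $\gr_\m(A/I)$, whose socle has degree two. Therefore $\omega_G\simeq G(-1)$.

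Consider the extended Rees algebra $P:=A[\m t,t^{-1}]$. We have $P/t^{-1}P=G$ and $\deg t^{-1}=-1$. Hence $P$ is Gorenstein and $\omega_P\simeq P$ as graded modules \cite[Section 3.6]{BH98}. The open subset of $\Spec P$ where $\m t$ generates the unit ideal is a $\mathbb G_m$-torsor over the blowup $B$ of $\Spec A$ along $\m$. Thus $\omega_B\simeq\MO_B$. Over the punctured spectrum, a generator of $\omega_B$ differs from $\sigma$ by a unit, which is a unit of $A$ by normality. So $\sigma$ generates $\omega_B$.

Let $\nu:B^\nu\to B$ be the normalisation and let $E\subset B^\nu$ be a prime divisor over $z$. The inclusion $\nu_*\omega_{B^\nu}\subset\omega_B=\MO_B\,\sigma$ gives $\ord_E(\sigma)\leq0$. This contradicts (\ref{e-ord}).
\end{proof}

\section{Flops of minimal families}

In this section we construct one step of the program (Theorem \ref{t-flop}).

\begin{nota}\label{n-family}
Let $\cX$ be a minimal family. Let $L$ be a divisor on $\cX$ such that
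\begin{enumerate}
\item[(a)] $L-K_{\cX}$ is nef and big, and
\item[(b)] $L^2\cdot T>0$ for every surface $T$ on the geometric generic fibre $X_{\overline F}$.
\end{enumerate}
\end{nota}

\subsection{Contractions}

The use of the hard Lefschetz theorem to bound the fibres of a contraction goes back to \cite{Wis91}; see also \cite{dCM02}.

\begin{prop}\label{p-lefschetz}
In the situation of Notation \ref{n-family}, we have $L|_E\not\equiv0$ for every surface $E\subset X_0$.
\end{prop}

\begin{proof}
Proposition \ref{p-cont} applies to $X_{\overline F}$. By (b), the resulting morphism $\varphi$ contracts only finitely many curves. Fix a prime $\ell$ which is invertible in $R$. Then $R\varphi_*\Q_\ell[3]$ is perverse, and $L$ is the pullback of an ample divisor. Hence
\begin{equation}\label{e-HL}
c_1(L):H^2(X_{\overline F},\Q_\ell(1))\to H^4(X_{\overline F},\Q_\ell(2))
\end{equation}
is bijective. Indeed, by spreading out $\varphi$ and $L$ and specialising, it is enough to check this over a finite field. There it is the hard Lefschetz theorem for pure perverse sheaves on a projective variety \cite[Th\'eor\`eme 5.4.10]{BBD82}.

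By smooth and proper base change, (\ref{e-HL}) remains bijective with $X_0$ in place of $X_{\overline F}$. Suppose that $L|_E\equiv0$. A multiple of $L|_E$ is then algebraically trivial, so that $c_1(L)\cup[E]=0$. It follows that $[E]=0$ in $H^2(X_0,\Q_\ell(1))$. This is impossible, since $E$ has positive degree with respect to an ample divisor.
\end{proof}

\begin{prop}\label{p-family-cont}
In the situation of Notation \ref{n-family}, there is a small birational morphism $\psi:\cX\to\cZ$ to a normal flat projective $R$-scheme such that the following hold.
\begin{enumerate}
\item $L$ is linearly equivalent to the pullback of an ample Cartier divisor on $\cZ$.
\item The geometric special fibre $\psi_0:X_0\to Z_0$ is the contraction of Proposition \ref{p-cont}. In particular, $\cZ$ is Gorenstein.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{p-lefschetz}, we can apply Proposition \ref{p-cont} to $(X_0,L_0)$. For all $m\gg0$, it shows that $mL_0$ is base point free and that $H^1(X_0,mL_0)=0$. Hence the formation of $H^0(\cX,mL)$ commutes with restriction to the special fibre, and $mL$ is base point free on $\cX$, for all $m\gg0$. Then $\cZ:=\Proj\bigoplus_mH^0(\cX,mL)$ satisfies (1) and (2). The locus $\Ex(\psi)$ contains no horizontal divisor by (b). It does not contain the special fibre, as $\psi_0$ is birational.
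\end{proof}

\subsection{Existence of flops}

The construction by an involution is due to Koll\'ar \cite{Kol89}. It is used in mixed characteristic in \cite[Section 4]{LM18} and \cite[Section 10]{TanII}. We follow the latter, where $\psi_0$ is assumed to be small.

\begin{thm}\label{t-flop}
Let $\psi:\cX\to\cZ$ be as in Proposition \ref{p-family-cont}. Let $D$ be a divisor on $\cX$ such that $L-D$ is ample. Then there is a small projective birational morphism $\psi^+:\cX^+\to\cZ$ such that the following hold.
\begin{enumerate}
\item $\cX^+$ is a minimal family.
\item The proper transform $D^+$ of $D$ is $\psi^+$-ample.
\item $\Ex(\psi_0)$ and $\Ex(\psi_0^+)$ have the same image in $Z_0$. The induced map $X_0\dashrightarrow X_0^+$ is an isomorphism in codimension one.
\item Assume that $\psi_0$ is small. Let $T$ be a divisor on $X_0$ whose proper transform on $X_0^+$ is $\psi_0^+$-nef. Then $-T$ is $\psi_0$-nef.
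\end{enumerate}
\end{thm}

\begin{proof}
Set $\cA^{\pm}:=\bigoplus_{m\geq0}\psi_*\MO_{\cX}(\pm mD)$. As $-D$ is $\psi$-ample, $\cA^-$ is finitely generated and $\cX=\Proj_{\cZ}\cA^-$. We shall prove that $\cA^+$ is finitely generated and that $\cX^+:=\Proj_{\cZ}\cA^+$ has the required properties. These assertions can be checked after a faithfully flat extension of $R$, so we may assume that we are in the geometric case. Since $\psi$ is small, $\cA^\pm=\bigoplus_m\MO_{\cZ}(\pm m\psi_*D)$.

Fix a closed point $z\in\cZ$ and set $A:=\widehat{\MO}_{\cZ,z}$. Both $A$ and $A/\pi A$ are normal and Cohen--Macaulay. Lifting generators of a minimal reduction of the maximal ideal of $A/\pi A$, we get a finite homomorphism
\[
P:=R[[x_1,x_2,x_3]]\to A.
\]
The $P$-module $A$ is free, and its rank is at most two by Proposition \ref{p-double}. We claim that there is an $R$-algebra involution $\iota$ of $A$ with the following property.
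\begin{enumerate}
\item[$(*)$] $T+\iota^*T$ is principal for every Weil divisor $T$ on $\Spec A$ or on $\Spec A/\pi A$.
\end{enumerate}
If the rank is one, take the identity. If it is two, set $\iota(a):=\operatorname{Tr}_{A/P}(a)-a$. For the double cover $\theta:\Spec A\to\Spec P$, we have $T+\iota^*T=\theta^*\theta_*T$. This holds also when $\theta$ is inseparable, in which case $\iota$ is the identity. As $P$ is factorial, this divisor is principal. The same argument applies modulo $\pi$, which proves $(*)$.

By $(*)$, we have $\cA^+\otimes A\simeq\iota^*(\cA^-\otimes A)$. Hence the stalk $\cA^+_z$ is finitely generated, by faithful flatness. For sufficiently divisible $m$, the normalised blowup of $\MO_{\cZ}(m\psi_*D)$ is then small over $\Spec\MO_{\cZ,z}$, and so over a neighbourhood of $z$. By \cite[Lemma 6.2]{KM98} and its proof, $\cA^+$ is finitely generated, $\psi^+$ is small, and (2) holds. Furthermore, we obtain an isomorphism of $R$-schemes
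\begin{equation}\label{e-formal}
\cX^+\times_{\cZ}\Spec A\simeq\cX\times_{\cZ}\Spec A
\end{equation}
lying over $\iota$. Thus the complete local ring of $\cX^+$ at each closed point is $R$-isomorphic to one of $\cX$, and $\cX^+$ is smooth over $R$. By smallness, $K_{\cX}=\psi^*K_{\cZ}$ and $K_{\cX^+}=(\psi^+)^*K_{\cZ}$. So $K_{\cX^+}$ is nef by Lemma \ref{l-nef}, which proves (1).

Assertion (3) follows from (\ref{e-formal}) and Lemma \ref{l-standard}(1). In (4), the reduction of (\ref{e-formal}) modulo $\pi$ takes the proper transform of $T$ to a divisor linearly equivalent to $-T$, by $(*)$ and the smallness of $\psi_0$. This proves (4).
\end{proof}

\begin{dfn}
If $L$ is not ample, then we call the map $\cX\dashrightarrow\cX^+$ in Theorem \ref{t-flop} a \emph{$D$-flop}.
\end{dfn}

\section{Birational invariance of good reduction}

We now show that $D$-flops exist as long as they are needed (Lemma \ref{l-ray}) and that they terminate (Proposition \ref{p-term}).

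\subsection{Extremal rays}

\begin{lem}\label{l-ray}
Let $\cX$ be a minimal family. Let $D$ be an effective divisor on $\cX$, flat over $R$, such that $D_F$ is big and $|D_F|$ has no fixed component. Assume that $mK_{\cX}+D$ is not nef for any $m\geq0$. Then $\cX$ has a $D$-flop.
\end{lem}

\begin{proof}
Let $V$ be the image of $\Pic(\cX)\otimes\R$ in $N^1(X_0)_\R$. Let $N\subset V^*$ be the image of $\NE(X_0)$. Since $V$ contains an ample class, $N$ is the cone over a compact convex set. Choose a rational number $\epsilon>0$ such that the coefficients of $\epsilon D_0$ are at most one. By semicontinuity, $K_{X_0}+\epsilon D_0$ is big. Theorem \ref{t-keel}(2) gives
\[
N=N_{K_{\cX}+\epsilon D\geq0}+\sum_i\R_{\geq0}[C_i],\qquad 0<-(K_{\cX}+\epsilon D)\cdot C_i\leq b.
\]
For an ample $\Q$-divisor $A$, the curves $C_i$ with $(K_{\cX}+\epsilon D+A)\cdot C_i<0$ have bounded degree, so they define finitely many classes. Thus the $(K_{\cX}+\epsilon D)$-negative extremal rays of $N$ are rational and discrete.

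If $K_{\cX}\cdot C_i\geq1$ for all $i$, then $(b+1)K_{\cX}+\epsilon D$ is nef, contrary to our assumption. Hence $D$ takes a negative value on the face $N\cap K_{\cX}^\perp$. So there is an extremal ray $\Gamma$ of $N$ with $K_{\cX}\cdot\Gamma=0$ and $D\cdot\Gamma<0$. By discreteness, $N=\Gamma+N'$ for a closed convex cone $N'$ with $N'\cap\Gamma=\{0\}$, and there is a nef divisor $L$ on $\cX$ with $N\cap L^\perp=\Gamma$.

After replacing $L$ by a large multiple, we may assume that $L-K_{\cX}$ and $L-K_{\cX}-D$ are positive on $N'\setminus\{0\}$. Then $L-K_{\cX}$ is nef, and $L-K_{\cX}-D$ is ample by Kleiman's criterion. In particular, $L-K_{\cX}$ is big and $L-D$ is ample. Given a surface $T\subset X_{\overline F}$, some member of $|D_{\overline F}|$ does not contain $T$. Hence $L|_T$ is nef and big, that is, $L^2\cdot T>0$. We can now apply Theorem \ref{t-flop}.
\end{proof}

\subsection{Termination}

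The last step of the following proof adapts the termination argument for threefold flops in \cite[Theorem 6.17]{KM98}.

\begin{prop}\label{p-term}
Let $\cX$ be a minimal family and let $D$ be an effective divisor on $\cX$ which is flat over $R$. Then there is no infinite sequence of $D$-flops starting from $\cX$.
\end{prop}

\begin{proof}
Suppose that $\cX=\cX_1\dashrightarrow\cX_2\dashrightarrow\cdots$ is such a sequence. We may assume that we are in the geometric case. Let $D_i$ be the proper transform of $D$ on $\cX_i$. We denote the special fibre of the $i$-th flop by
\[
Y_i\xrightarrow{\ f_i\ }Z_i\xleftarrow{\ f_i^+\ }Y_{i+1},
\]
and we set $\Delta_i:=D_i|_{Y_i}\geq0$. The threefolds $Y_i$ have the same function field and the same prime divisors. Note that $\Delta_{i+1}$ need not be the proper transform of $\Delta_i$.

\begin{step}\label{s1}
For every divisorial valuation $v$ of this function field, $v(\Delta_{i+1})\leq v(\Delta_i)$. The inequality is strict if the centre of $v$ on $Y_i$ lies in $\Ex(f_i)$, or equivalently, if its centre on $Y_{i+1}$ lies in $\Ex(f_i^+)$.
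\end{step}

\begin{proof}[Proof of Step \ref{s1}]
The equivalence follows from Theorem \ref{t-flop}(3). Let $\cZ_i$ be the base of the flop, and let $L$ denote the pullbacks of an ample Cartier divisor on $\cZ_i$. Choose $m,n>0$ such that $n(D_{i+1}+mL)$ is globally generated on $\cX_{i+1}$. Take a member $G^+$ of this linear system which does not contain the centre of $v$ on $Y_{i+1}$. Let $G$ be its proper transform on $\cX_i$.

The divisors $G-nD_i$ and $G^+-nD_{i+1}$ are pullbacks of the same Cartier divisor on $\cZ_i$, whose support does not contain $Z_i$. Restricting to the special fibres, we get
\[
n\bigl(v(\Delta_i)-v(\Delta_{i+1})\bigr)=v(G|_{Y_i})\geq0.
\]
Since $G$ is negative on every curve contracted by $f_i$, its support contains $\Ex(f_i)$. This gives the strict inequality.
\end{proof}

\begin{step}\label{s2}
After discarding finitely many flops, we may assume that all the morphisms $f_i$ and $f_i^+$ are small, and that $\Delta_{i+1}$ is the proper transform of $\Delta_i$.
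\end{step}

\begin{proof}[Proof of Step \ref{s2}]
By Step \ref{s1}, the sequence of effective divisors $\Delta_i$ is non-increasing, and so it is eventually constant. If $f_i$ or $f_i^+$ has an exceptional divisor, then the coefficient of that divisor drops at the $i$-th flop.
\end{proof}

If the proper transform of a component $T$ of $\Delta_1$ is disjoint from $\Ex(f_i)$, then the $i$-th flop does not change $v(T)$ for any $v$. Let $\Delta'_i$ be the part of $\Delta_i$ consisting of the components whose proper transforms meet $\Ex(f_j)$ for infinitely many $j$. After discarding finitely many flops again, Step \ref{s1} holds for $\Delta'_i$. We have $\Delta'_i\neq0$, because $\Delta_j$ is negative on the curves contracted by $f_j$ for every $j$.

Let $a$ be the largest coefficient of $\Delta'_1$. Fix a component $S_1$ with coefficient $a$, and let $S_i\subset Y_i$ be its proper transform. The next step contradicts the definition of $\Delta'_1$.

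\begin{step}\label{s3}
For $i\gg0$, the surface $S_i$ is disjoint from $\Ex(f_i)$.
\end{step}

\begin{proof}[Proof of Step \ref{s3}]
Let $\mathcal V$ be the set of divisorial valuations of discrepancy one over $Y_i$. It is independent of $i$ by Lemma \ref{l-standard}(1). Since $Y_i$ is smooth, $\mathcal V$ consists exactly of the multiplicities along the curves on $Y_i$. Set
\[
\delta_i:=\sum_{v\in\mathcal V}\max\{v(\Delta'_i)-a,\,0\}.
\]
Only curves in the singular locus of $\Supp\Delta'_i$ contribute, so $\delta_i\in\Z_{\geq0}$. By Step \ref{s1}, we may assume that $\delta_i$ is constant.

Let $C^+\subset\Ex(f_i^+)$ be a curve and let $v\in\mathcal V$ be the multiplicity along $C^+$. Then $v(\Delta'_{i+1})<v(\Delta'_i)$. As $\delta_{i+1}=\delta_i$, we get $v(\Delta'_{i+1})<a$, and hence $C^+\not\subset S_{i+1}$. Thus $S_{i+1}\to f_i(S_i)$ is finite, and there is a birational morphism $S_i^\nu\to S_{i+1}^\nu$ of the normalisations. It lowers the Picard number whenever $S_i$ contains a curve in $\Ex(f_i)$.

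Therefore, for $i\gg0$, the surface $S_i$ contains no curve in $\Ex(f_i)$, and $S_{i+1}$ contains no curve in $\Ex(f_i^+)$. In particular, $S_{i+1}$ is $f_i^+$-nef. By Theorem \ref{t-flop}(4), we have $S_i\cdot C\leq0$ for every curve $C\subset\Ex(f_i)$. Since $C\not\subset S_i$, this means that $C\cap S_i=\emptyset$.
\end{proof}

This contradiction proves the proposition.
\end{proof}

\subsection{Construction of models}

\begin{thm}\label{t-main}
Let $X$ and $X'$ be birational minimal threefolds over $F$. Let $\cX$ be a model of $X$. Take an effective very ample divisor $H$ on $X'$, and let $D$ be the closure in $\cX$ of its proper transform. Then there is a finite sequence of $D$-flops
\[
\cX=\cX_1\dashrightarrow\cX_2\dashrightarrow\cdots\dashrightarrow\cX_N
\]
such that $\cX_N$ is a model of $X'$ and $mK_{\cX_N}+D_N$ is nef for some $m\geq0$. Here $D_N$ is the proper transform of $D$.
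\end{thm}

\begin{proof}
The generic fibre of each $\cX_i$ is isomorphic to $X'$ in codimension one (Lemma \ref{l-standard}(1)). So the proper transform of $H$ on it is big, and its linear system has no fixed component. By Lemma \ref{l-ray} and Proposition \ref{p-term}, we reach a minimal family $\cX_N$ on which $mK_{\cX_N}+D_N$ is nef for some integer $m\geq0$. Since $mK_{X'}+H$ is ample, the map from the generic fibre of $\cX_N$ to $X'$ is an isomorphism by Lemma \ref{l-standard}(2).
\end{proof}

\begin{cor}\label{c-global}
Let $S$ be a Dedekind scheme with function field $F$. Let $X$ and $X'$ be birational minimal threefolds over $F$. If $X$ extends to a smooth projective $S$-scheme, then so does $X'$.
\end{cor}

\begin{proof}
Extend $X'$ to a smooth projective scheme over a dense open subset $S\setminus\{s_1,\dots,s_r\}$. Let $U_0\subset N^1(X')_\R$ be its relative ample cone. It is a nonempty open convex cone, and it is stable under adding $K_{X'}$ by Lemma \ref{l-nef}.

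Suppose that $U_{j-1}\subset U_0$ is a cone with the same properties. Apply Theorem \ref{t-main} over $\MO_{S,s_j}$ to a very ample divisor whose class lies in $U_{j-1}$. We obtain a model of $X'$ whose nef cone meets $U_{j-1}$. The intersection $U_j$ of its ample cone with $U_{j-1}$ again has the above properties.

Glue these $r$ models to the scheme over the open subset. The result is a smooth proper $S$-scheme with generic fibre $X'$. The closure of a divisor with class in $U_r$ is ample on every fibre, so this scheme is projective over $S$.
\end{proof}

We also get an analogue of the models of polarised K3 surfaces with rational double points.

\begin{cor}\label{c-polarised}
Let $X$ be a smooth threefold over $F$ with $K_X\equiv0$ and with good reduction. Let $H$ be any ample divisor on $X$. Then $(X,H)$ extends to a flat projective $R$-scheme with an ample Cartier divisor, whose geometric special fibre is normal, Gorenstein, canonical, and of multiplicity at most two at every point.
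\end{cor}

\begin{proof}
By Theorem \ref{t-main} with $X'=X$, there is a model on which the closure $L$ of $H$ is nef. Apply Propositions \ref{p-family-cont} and \ref{p-double} to $L$.
\end{proof}

\section{Uniqueness of the special fibre}

It remains to prove Theorem \ref{intro-2}. We begin with a single flop.

\begin{prop}\label{p-same}
In Theorem \ref{t-flop}, assume that $L$ is ample on the generic fibre. Then $X_0\dashrightarrow X_0^+$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that we are in the geometric case. Let $C$ be a curve contracted by $\psi_0$. Then $C\simeq\P^1$ and $K_{X_0}\cdot C=0$ (Proposition \ref{p-cont}), so that $\chi(C,N_{C/X_0})=0$. By \cite[Theorem I.2.15]{Kol96},
\[
\dim\MO_{\Hilb(\cX/R),[C]}\geq\chi(C,N_{C/X_0})+\dim R=1.
\]
Since $L\cdot C=0$ and $L_F$ is ample, the connected component of $\Hilb(\cX/R)$ containing $[C]$ has empty generic fibre. Hence $X_0$ contains infinitely many curves which are numerically equivalent to $C$. It follows that $M\cdot C\geq0$ for every divisor $M$ on $X_0$ whose base locus has dimension at most one.

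Let $A$ be an ample divisor on $X_0$, with proper transform $A^+$ on $X_0^+$. Choose an ample divisor $H^+$ on $X_0^+$ such that $H^+-A^+$ is very ample, and let $H$ be its proper transform on $X_0$. By Theorem \ref{t-flop}(3), the base locus of $|H-A|$ has dimension at most one. So $H\cdot C\geq A\cdot C>0$ for every contracted curve $C$. As the fibres of $\psi_0$ have dimension at most one, $H$ is $\psi_0$-ample.

For $m\gg0$, both $H+mL_0$ and its proper transform on $X_0^+$ are therefore ample. We conclude by Lemma \ref{l-standard}(2).
\end{proof}

\begin{thm}\label{t-unique}
Let $\cX$ and $\cX'$ be models of a minimal threefold $X$ over $F$. Then $\cX\dashrightarrow\cX'$ is an isomorphism in codimension one, and the induced birational map $\cX_k\dashrightarrow\cX'_k$ is an isomorphism. In particular, restriction to the special fibre defines a homomorphism $\Aut(X)\to\Aut(\cX_k)$.
\end{thm}

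\begin{proof}
By faithfully flat descent, we may assume that we are in the geometric case. The first assertion follows from Lemmas \ref{l-nef} and \ref{l-standard}(1).

Take an effective very ample divisor on $\cX'$ which is flat over $R$, and let $H$ be its restriction to $X$. Apply Theorem \ref{t-main} to $\cX$ and $H$, with $X'=X$. The divisor $mK_{\cX_N}+D_N$ is nef, and its proper transform on $\cX'$ is ample. So $\cX_N\simeq\cX'$ by Lemma \ref{l-standard}.

Consider the $i$-th flop, and assume inductively that the generic fibre of $\cX_i$ is $X$. The divisor $L$ defining this flop is ample on $X$, because $L-D_i$ and $D_i$ are so. Hence the flop does not change the generic fibre. By Proposition \ref{p-same}, it induces an isomorphism of the special fibres. Composing these isomorphisms, we get the second assertion.

For the last one, let $g\in\Aut(X)$ and apply the above to the model obtained from $\cX$ by composing the identification of its generic fibre with $g$.
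\end{proof}

The following example shows that Theorem \ref{t-unique} is special to dimension at most three. It is a projective version of the fact that a Mukai flop deforms to an isomorphism \cite{Huy97}.

\begin{ex}\label{e-four}
Assume that we are in the geometric case and that $\operatorname{char}k\neq2$. Let $[M:z]$ be homogeneous coordinates on $\P^9_R$, where $M$ is a $3\times3$ matrix. Set
\[
\cW_1:=\{(l,[M:z])\in\P^2_R\times_R\P^9_R\mid\operatorname{Im}M\subset l,\ \operatorname{tr}M=\pi z\},
\]
and define $\cW_2$ in the same way using the transpose of $M$. Each $\cW_i$ is a $\P^2$-bundle over $\P^2_R$ with generic fibre $\P^2\times\P^2$. The projections to $\P^9_R$ identify $\cW_1$ and $\cW_2$ away from the closed point $o:=[0:1]$, and the fibres over $o$ are planes. Let $H$ and $h_i$ be the pullbacks of the hyperplane classes of $\P^9_R$ and $\P^2_R$. Then $K_{\cW_i}\sim-3H$, and $h_1+h_2\sim H$ on the common open subset.

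Let $\cX_i\to\cW_i$ be the double cover defined by a sextic form on $\P^9_R$ with general reduction. Then $\cX_1$ and $\cX_2$ are models of the same Calabi--Yau fourfold, and their special fibres are isomorphic in codimension one. The class $h_1$ is ample on the planes over $o$ in $\cX_1$. Its proper transform $H-h_2$ is anti-ample on the planes over $o$ in $\cX_2$. Hence the birational map between the special fibres is not an isomorphism.
\end{ex}

\begin{rem}
Nefness of the canonical divisor cannot be dropped from either theorem. The blowup of a threefold along a smooth curve whose Jacobian has bad reduction has ramified $H^3$, and so it has no model. The threefold $(\P^1)^3$ has a model with special fibre $\P_{\P^1}(\MO\oplus\MO(2))\times\P^1$.
\end{rem}

\end{document}
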